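\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage[capitalize]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\shP}{\#\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{frontmatter}

\title{The complexity of the Tutte polynomial on cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using small gadgets and the recurrences satisfied by their powers, we determine the complexity of evaluating the Tutte polynomial of a cubic graph at every algebraic point. First we show that the classifications of Jaeger, Vertigan and Welsh for all graphs, and of Vertigan for planar graphs, remain valid for $3$-connected cubic graphs with exactly one change: the point $(0,-2)$ becomes easy. In particular, evaluating the chromatic polynomial of a $4$-connected planar triangulation is $\shP$-hard at every algebraic number other than $0$, $1$, $2$ and $3$. Next we prove the same planar classification for induced subgraphs of the square lattice with maximum degree three, extending a theorem of Farr on colourings to the whole Tutte plane.
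\end{abstract}

\begin{keyword}
Tutte Polynomial \sep Flow Polynomial \sep Cubic Graph \sep $\shP$-hardness \sep Beraha Number
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

The \emph{Tutte polynomial} of a graph $G=(V,E)$, in which loops and multiple edges are allowed, is
\[
T_G(x,y)=\sum_{A\subseteq E}(x-1)^{k(A)-k(E)}(y-1)^{n(A)},
\]
where $k(A)$ is the number of components of $(V,A)$ and $n(A)=|A|-|V|+k(A)$. On the two coordinate axes it gives the chromatic and flow polynomials,
\begin{align*}
P_G(q)&=(-1)^{|V|-k(E)}q^{k(E)}\,T_G(1-q,0),\\
F_G(q)&=(-1)^{n(E)}\,T_G(0,1-q),
\end{align*}
and on the hyperbola $(x-1)(y-1)=q$ it gives the partition function of the $q$-state Potts model. Each pair $(a,b)$ of algebraic numbers defines a computational problem: given $G$, find $T_G(a,b)$ exactly, as an element of $\mathbb{Q}(a,b)$. Throughout, $(a,b)$ is fixed, $q=(a-1)(b-1)$, and reductions are polynomial-time Turing reductions.

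Put $\omega=e^{2\pi i/3}$ and $\cS=\{(1,1),(-1,-1),(\omega,\omega^2),(\omega^2,\omega)\}$. The basic results are the following.

\begin{thm}\label{known}
\emph{(i)} \emph{(Vertigan \cite{V}, Vertigan and Welsh \cite{VW})} Evaluating $T_G(a,b)$ for planar graphs takes polynomial time if $q\in\{1,2\}$ or $(a,b)\in\cS$. At every other point it is $\shP$-hard, even for bipartite planar graphs.

\emph{(ii)} \emph{(Jaeger, Vertigan and Welsh \cite{JVW})} Evaluating $T_G(a,b)$ for all graphs takes polynomial time if $q=1$ or
\[
(a,b)\in\cS\cup\{(0,-1),(-1,0),(i,-i),(-i,i)\}.
\]
At every other point it is $\shP$-hard.
\end{thm}

The proofs replace edges by large parallel classes, and so give no bound on the degrees. However, many of the graphs for which these polynomials are studied have small degree. Statistical physicists work with lattices, the conjectures on nowhere-zero flows centre on cubic graphs, and the classical theory of chromatic polynomials concerns planar triangulations, whose duals are cubic. (Jackson \cite{J} surveys the last two subjects.) This raises the question of which points remain hard for such graphs.

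The answers known to us concern positive integer values of $q$. Greenhill \cite{G} proved that counting $q$-colourings is hard at maximum degree three when $q\geqslant 3$, and Farr \cite{F} proved this for induced subgraphs of the square lattice with maximum degree three. Kowalczyk and Cai \cite{KC} treated two-state models on cubic multigraphs. The theorem of Cai, Guo and Williams \cite{CGW} on edge-colourings includes the point $(0,-3)$ for cubic planar multigraphs. There are also general dichotomies for graph homomorphisms, due to Cai and Govorov \cite{CG} for sufficiently large bounded degree and to Liu and Meng \cite{LM} for planar graphs with nonnegative weights. These require a finite set of spins, so they do not apply at other values of $q$.

There is one obvious new easy point. A connected cubic graph has two nowhere-zero $\mathbb{Z}_3$-flows if it is bipartite, and none otherwise. After suppressing vertices of degree two, this determines $T_G(0,-2)$ for every graph of maximum degree three. In \cref{offaxis,flow,beraha} we prove that there are no others.

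\begin{thm}\label{main}
Evaluating $T_G(a,b)$ for $3$-connected cubic planar graphs takes polynomial time if $q\in\{1,2\}$ or $(a,b)\in\cS\cup\{(0,-2)\}$, and is $\shP$-hard at every other algebraic point.
\end{thm}

\begin{thm}\label{nonplanar}
Evaluating $T_G(a,b)$ for $3$-connected cubic graphs takes polynomial time at $(0,-2)$ and at the easy points of \cref{known}(ii), and is $\shP$-hard at every other algebraic point.
\end{thm}

For example, it is $\shP$-hard to count the spanning forests, the connected spanning subgraphs or the acyclic orientations of a $3$-connected cubic planar graph. Planar duality gives the corresponding classification for triangulations, and for the chromatic polynomial the connectivity can be raised.

\begin{cor}\label{triang}
For every algebraic $q\notin\{0,1,2,3\}$, evaluating $P_G(q)$ for $4$-connected planar triangulations is $\shP$-hard.
\end{cor}

The difficult part of \cref{main} is the line $a=0$. There, subdividing an edge has no effect, and any cubic gadget with two or three dangling edges contributes only a scalar. We therefore use gadgets with four dangling edges, and show that by interpolation they simulate every planar gadget of this kind. For $q\notin\{1,2,3\}$ this fails only at the Beraha number $B_{10}=(5+\sqrt5)/2$ and its conjugate, and at these two values we use Tutte's golden identity.

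The last part of the paper, \cref{grid}, deals with lattices.

\begin{thm}\label{lattice}
The classification in \cref{main} also holds for induced subgraphs of the square lattice with maximum degree at most three.
\end{thm}

Several of our tools are standard. Transfer matrices indexed by partitions are described by Biggs, Damerell and Sands \cite{BDS} and by Noy and Rib\'o \cite{NR}. Recovering the identity matrix from the powers of an invertible matrix is a device of Dyer and Greenhill \cite{DG}, and interpolation governed by the multiplicative relations among eigenvalues is used in \cite{CGW}. The three-dimensional algebra in \cref{flow} is a small case of the chromatic algebra of Fendley and Krushkal \cite{FK}.

\section{Cubic graphs at points with $a\neq0$}\label{offaxis}

We state the result of this section and its consequence first.

\begin{thm}\label{reduction}
Suppose that $a\neq0$ and $(a,b)\neq(-1,0)$. Then evaluating $T_G(a,b)$ for all graphs reduces to evaluating it for $3$-connected cubic graphs, and evaluating it for planar graphs reduces to evaluating it for $3$-connected cubic planar graphs.
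\end{thm}

As $(-1,0)$ is an easy point in both parts of \cref{known}, this proves \cref{main,nonplanar} when $a\neq0$.

All our interpolation is done by the following lemma. The algebra and the elements in its statement are fixed, and only $N$ varies.

\begin{lem}\label{interp}
Let $h_1,\ldots,h_r$ be commuting invertible elements of a finite-dimensional algebra over a number field, and let $g$ lie in the Zariski closure of the group that they generate. In time polynomial in $N$, one can find an integer $m$, polynomial in $N$, and coefficients $c_{\mathbf k}$ such that
\[
f(g)=\sum_{\mathbf k\in\{2,\ldots,m+1\}^r}c_{\mathbf k}\,f(h_1^{k_1}\cdots h_r^{k_r})
\]
for every polynomial function $f$ of degree at most $N$ on the algebra. In particular, $g$ may be the identity.
\end{lem}

\begin{proof}
Let $\boldsymbol{u}(h)$ be the vector of all monomials of degree at most $N$ in the coordinates of $h$, and let $m$ be its length. There are invertible matrices $B_j$ with $\boldsymbol{u}(h_jh)=B_j\boldsymbol{u}(h)$. By the Cayley--Hamilton theorem, every integer power of $B_j$ is a linear combination of $B_j^2,\ldots,B_j^{m+1}$. Hence the $m^r$ vectors $\boldsymbol{u}(h_1^{k_1}\cdots h_r^{k_r})$ span the same space as all the vectors $\boldsymbol{u}(h)$ with $h$ in the group.

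A linear functional vanishing on this space is a polynomial vanishing on the group, so it vanishes at $g$. Thus $\boldsymbol{u}(g)$ lies in the space. The coefficients are found by solving a linear system whose size and entries have polynomial length.
\end{proof}

To describe gadgets, we allow some edges of a graph to be designated as \emph{wires}, and put
\[
Z(G)=\sum_{A}(a-1)^{k(A)-1}(b-1)^{n(A)},
\]
where $A$ ranges over the edge sets containing all the wires. For a connected graph without wires, $Z(G)=T_G(a,b)$. The following rules are immediate from the definition.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item An ordinary edge is the sum of a wire and no edge.
\item A wire that is not a loop may be contracted.
\item A wire that is a loop contributes a factor $b-1$.
\item An isolated vertex, if it is not the only vertex, contributes a factor $a-1$.
\end{itemize}

An \emph{$r$-strand gadget} is a graph with $r$ dangling input wires and $r$ dangling output wires. The rules reduce it to a linear combination of \emph{diagrams}, one for each partition of the $2r$ dangling wires, where a diagram has one vertex for each block and no other edges. Joining outputs to inputs makes the span of the diagrams an associative algebra $\cP_r$, whose identity $I$ consists of $r$ bare wires. If a graph contains several gadgets, then $Z$ is multilinear in the corresponding elements, so we may put arbitrary elements of $\cP_r$ in their places.

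In $\cP_1$ a single edge is $D=I+J$, where $J$ is the diagram with two blocks. As $J^2=(a-1)J$, we have $(D-I)(D-aI)=0$. Since $a\neq0$, both $D$ and the element $\widehat D=D\otimes D$ of $\cP_2$, which has an edge on each strand, are invertible.

We also need an invertible gadget that joins two strands. Let $R_0$ consist of a vertex on each strand and an edge, the \emph{rung}, between them. To \emph{truncate} a vertex of degree three is to replace it by a triangle. Let $R_1$ and $R_2$ be obtained from $R_0$ by truncating one and two ends of the rung, as in \cref{rungs}.

\begin{figure}
\begin{center}
\begin{tikzpicture}[vertex/.style={circle,draw=black,fill=black!25,inner sep=0.55mm}]
\node[vertex] (a) at (0,0) {};
\node[vertex] (b) at (0,2) {};
\draw (a)--(b);
\draw[dashed] (-1.2,0)--(a)--(1.2,0);
\draw[dashed] (-1.2,2)--(b)--(1.2,2);
\begin{scope}[xshift=4cm]
\node[vertex] (c) at (0,0) {};
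\node[vertex] (d1) at (-0.45,2) {};
\node[vertex] (d2) at (0.45,2) {};
\node[vertex] (d3) at (0,1.35) {};
\draw (c)--(d3)--(d1)--(d2)--(d3);
\draw[dashed] (-1.2,0)--(c)--(1.2,0);
\draw[dashed] (-1.2,2)--(d1) (d2)--(1.2,2);
\end{scope}
\begin{scope}[xshift=8cm]
\node[vertex] (e1) at (-0.45,0) {};
\node[vertex] (e2) at (0.45,0) {};
\node[vertex] (e3) at (0,0.65) {};
\node[vertex] (f1) at (-0.45,2) {};
\node[vertex] (f2) at (0.45,2) {};
\node[vertex] (f3) at (0,1.35) {};
\draw (e3)--(e1)--(e2)--(e3)--(f3)--(f1)--(f2)--(f3);
\draw[dashed] (-1.2,0)--(e1) (e2)--(1.2,0);
\draw[dashed] (-1.2,2)--(f1) (f2)--(1.2,2);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The gadgets $R_0$, $R_1$ and $R_2$, with wires dashed}
\label{rungs}
\end{figure}

Suppose for a moment that $b=0$ and $q$ is a positive integer. Send a diagram with $j$ blocks to $(-1)^j$ times the $q^2\times q^2$ zero-one matrix which tests that the colours of the dangling wires are constant on each block. This is a representation of $\cP_2$, and it is faithful for $q\geqslant4$. Each of $R_0$, $R_1$ and $R_2$ has an even number of vertices, and so is sent to the matrix counting its proper colourings. The value of $Z$ depends only on these matrices. At the single point $(a,b)=(-2,0)$, where $q=3$, we replace $\cP_2$ by its image in this representation.

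\begin{lem}\label{invertible}
Under the hypotheses of \cref{reduction}, one of $R_0$, $R_1$ and $R_2$ is invertible.
\end{lem}

\begin{proof}
We have $R_0=I+K$, where $K$ is the diagram with one block. As $K^2=(b-1)K$, it follows that $(R_0-I)(R_0-bI)=0$. This deals with $b\neq0$.

Now let $b=0$, so that $q=1-a\notin\{1,2\}$. For an integer $q\geqslant4$, fix the colour $c$ of the untruncated end of the rung in $R_1$. The resulting $q\times q$ matrix has zero diagonal, entries $q-2$ elsewhere in row and column $c$, and entries $q-3$ in all other positions. It acts as $3-q$ on the vectors that have sum zero and vanish at $c$. On the span of the indicator vectors of $\{c\}$ and its complement, it has trace $(q-2)(q-3)$ and determinant $-(q-1)(q-2)^2$. Therefore
\[
\bigl(R_1+(q-3)I\bigr)\bigl(R_1^2-(q-2)(q-3)R_1-(q-1)(q-2)^2I\bigr)=0.
\]
The coefficients of the diagrams on the left are polynomials in $q$, so this holds for every $q$. Hence $R_1$ is invertible when $q\notin\{1,2,3\}$.

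Finally let $q=3$, with colours in $\mathbb{Z}_3$. The gadget $R_2$ takes the colours $(u,v)$ to $(u+\epsilon,v+\eta)$, where $\epsilon,\eta\in\{1,-1\}$, subject to $u-\epsilon\neq v-\eta$. Use the coordinates $u+v$ and $u-v$, and take the Fourier transform in the first. The matrix splits into three blocks, indexed by $u-v=0,1,-1$, of the form
\[
\begin{bmatrix}0&1&1\\1&t&0\\1&0&t\end{bmatrix},\qquad t\in\{2,-1\}.
\]
Each has determinant $-2t\neq0$.
\end{proof}

We use two standard operations that preserve $3$-connectivity of simple graphs (see Tutte \cite{T61}). The first is to \emph{bridge} two distinct edges, by subdividing each and joining the new vertices; truncation is a special case. The second is to \emph{split} a vertex into two adjacent vertices, each of degree at least three.

A \emph{frame} is a pair $(H,M)$, where $H$ is a $3$-connected cubic graph and $M$ is a matching such that $H\backslash M$ is connected and has a vertex of degree three. Its \emph{core} is the cubic multigraph obtained from $H\backslash M$ by suppressing the vertices of degree two. In the planar case $H$ is required to be a plane graph. For the rest of the section we have an oracle for $3$-connected cubic graphs, or for the planar ones, as appropriate.

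\begin{lem}\label{core}
Given a frame with core $C$, we can compute $T_C(a,b)$ in polynomial time.
\end{lem}

\begin{proof}
Regard each edge of $M$, together with its ends, as a copy of $R_0$. In the planar case, take the two inputs on the same side of the rung. Let $R$ be the invertible gadget from \cref{invertible}, and form $H_k$ by replacing every copy with
\[
R(\widehat DR)^{k-1}=(R\widehat D)^k\widehat D^{-1}.
\]
For $k\geqslant1$ this graph is obtained from $H$ by bridging edges to add further rungs, and then making any necessary truncations. So it is $3$-connected and cubic, and it is planar if $H$ is.

Let $f(g)$ be the value of $Z$ when every copy is replaced with $g\widehat D^{-1}$. This is a polynomial of degree at most $|M|$, and the oracle supplies $f((R\widehat D)^k)$. By \cref{interp} we can compute $f(I)$. Here the rungs have disappeared and each of their ends has been replaced by $D^{-1}$. An edge of $C$ corresponds to a path of $H\backslash M$ with, say, $j$ interior vertices, and this path now contributes $D^{j+1}D^{-j}=D$. Thus $f(I)=T_C(a,b)$.
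\end{proof}

Give each edge $e$ of a graph $C$ a length $\ell(e)\in\{0,1,2,\ldots\}$, in such a way that the edges of length zero form a forest. Write $C(\ell)$ for the graph obtained by contracting those edges and replacing each other edge by a path of the given length.

\begin{lem}\label{lengths}
Given a frame with core $C$, and lengths $\ell$, we can compute $T_{C(\ell)}(a,b)$ in time polynomial in the size of the frame and in $\sum_e\ell(e)$.
\end{lem}

\begin{proof}
We first show how to subdivide an edge $e$ of the core. Choose an edge $e_1$ of $H\backslash M$ on the path corresponding to $e$, and another edge $e_2$ of $H\backslash M$. In the planar case choose $e_2$ on a common face with $e_1$, which is possible because $M$ is a matching.

Bridge $e_1$ and $e_2$ by an edge $xy_1$, with $x$ on $e_1$. Then bridge $xy_1$ and one half of $e_2$ by an edge $zy_2$, with $z$ on $xy_1$. Truncate $z$, giving a triangle $zz_1z_2$ attached by the edges $zx$, $z_1y_1$ and $z_2y_2$, and add the last two edges to $M$. If $b=0$, truncate $z$ once more.

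The result is a frame. Its core is $C$ with $e$ subdivided at $x$, and with a pendant edge from $x$ to a loop (if $b\neq0$) or to a triangle with one doubled edge (if $b=0$). The pendant part multiplies the Tutte polynomial by $ab$ or by $a^2(a+1)$ respectively, and this factor is nonzero. Repeating the operation and applying \cref{core} deals with the case where all the lengths are positive.

In general, let $f(g)$ be the value of $Z$ when each edge of length zero is replaced with $g\in\cP_1$, and each other edge with its path. We can compute $f(D^k)$ for $k\geqslant1$, so \cref{interp} gives $f(I)=T_{C(\ell)}(a,b)$.
\end{proof}

It remains to express an arbitrary graph $G$ in the form $C(\ell)$. By treating components separately, removing vertices of degree one, and evaluating cycles and single vertices directly, we may assume that $G$ is connected, has minimum degree at least two, and has a vertex of degree at least three.

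Subdivide each edge of $G$ twice to obtain a simple graph $G'$, and mark the middle edge of each resulting path. Add a set $M$ of edges to make $G'$ into a simple triangulation in the planar case, or a complete graph otherwise. The resulting graph is $3$-connected.

At each vertex $v$ choose two edges of $G'$. If $v$ has degree greater than three, split it repeatedly into a path of vertices of degree three, with one chosen edge at each end of the path. Each vertex of the path receives exactly one of the other edges at $v$. In the planar case these are attached in order along the two sides of the path, which preserves planarity.

This produces a $3$-connected cubic graph $H$ in which $M$ is a matching, and $(H,M)$ is a frame. The unmarked edges of $H\backslash M$ form a forest whose contraction gives $G$. Hence $G=C(\ell)$, where $C$ is the core and $\ell(e)$ counts the marked edges on the path corresponding to $e$. By \cref{lengths}, this completes the proof of \cref{reduction}.

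\section{Cubic graphs on the line $a=0$}\label{flow}

On this line the Tutte polynomial is, up to sign, the flow polynomial at $q=1-b$. The points with $q=1,2,3$ are easy, so the following result completes the proofs of \cref{main,nonplanar}.

\begin{thm}\label{flowhard}
For every algebraic $q\notin\{1,2,3\}$, evaluating $F_G(q)$ for $3$-connected cubic planar graphs is $\shP$-hard.
\end{thm}

\begin{proof}[Proof of \cref{triang}, assuming \cref{flowhard}]
The dual of a $3$-connected cubic plane graph $G$ is a simple triangulation, with chromatic polynomial $qF_G(q)$. If a separating triangle divides a triangulation into two smaller ones, its chromatic polynomial is the product of theirs divided by $q(q-1)(q-2)$. Repeating this leaves only copies of $K_4$ and $4$-connected triangulations.
\end{proof}

This section proves \cref{flowhard} when $q^2-5q+5\neq0$, and the next treats the two remaining values. From now until the end of \cref{beraha} we assume that $q\notin\{1,2,3\}$.

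Recall that $F_G=F_{G/e}-F_{G\backslash e}$ if $e$ is not a loop, and that a loop contributes a factor $q-1$. The flow polynomial is multiplicative over components, is unchanged by suppressing a vertex of degree two, and is zero if there is a bridge. If a connected bridgeless graph $G$ has a $2$-edge cut, and $G_1$ and $G_2$ are obtained by contracting its two sides, then
\begin{equation}\label{twocut}
F_G(q)=\frac{F_{G_1}(q)F_{G_2}(q)}{q-1}
\end{equation}
(see \cite{J}). These rules reduce a planar graph with all degrees two or three to cycles, triple edges and $3$-connected cubic planar graphs. So our oracle evaluates $F_G(q)$ for all such graphs.

Consider a vertex of degree four in a plane graph, with two consecutive edges designated as inputs and the other two as outputs. There are three natural things to put in its place:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $X$, the vertex itself;
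\item $I$, two vertices of degree two, joining the inputs to the outputs without crossing;
\item $U$, two vertices of degree two, one joining the inputs and one joining the outputs.
\end{itemize}
Let $\cA$ be the vector space over $\overline{\mathbb{Q}}$ with basis $X$, $U$, $I$. A \emph{network} is a plane graph with all degrees three or four, in which each vertex of degree four has designated inputs and a label from $\cA$. Its \emph{value} is found by expanding the labels multilinearly and evaluating the flow polynomial of each resulting graph at $q$.

Joining the outputs of one vertex to the inputs of another makes $\cA$ a commutative algebra with identity $I$. Deletion and contraction give
\[
X^2=(q-2)X+U,\qquad XU=UX=U^2=(q-1)U.
\]
We identify $\cA$ with $\overline{\mathbb{Q}}^{\,3}$, multiplied coordinatewise, by the isomorphism
\[
xX+yU+zI\longmapsto(\lambda_0,\lambda_1,\lambda_2)=\bigl((q-1)(x+y)+z,\ (q-2)x+z,\ z\bigr).
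\]
Turning a vertex through a right angle fixes $X$ and exchanges $I$ with $U$. So the \emph{rotation} of $xX+yU+zI$ has coordinates
\begin{equation}\label{rot}
\bigl((q-1)(x+z)+y,\ (q-2)x+y,\ y\bigr).
\end{equation}
A rung between the two strands, which is a cubic gadget, is the invertible element
\[
L=X-I=(q-2,\ q-3,\ -1).
\]

Let $\cW$ be the smallest subset of $\cA$ that contains $L$ and the scalar multiples of $I$, is closed under products and rotation, and contains the Zariski closure of every group generated by finitely many of its invertible elements.

\begin{lem}\label{available}
For any fixed finite subset of $\cW$, evaluating networks with labels in that subset reduces to evaluating $F_G(q)$ for $3$-connected cubic planar graphs.
\end{lem}

\begin{proof}
A finite subset is obtained by finitely many applications of the closure rules, and we eliminate the labels in reverse order. A product is replaced by two vertices, and a rotation by a new choice of inputs. If $g$ lies in the closure of the group generated by $h_1,\ldots,h_r$, regard the value of the network as a polynomial in the label $g$ and apply \cref{interp}. Each required label $h_1^{k_1}\cdots h_r^{k_r}$ is a chain of polynomially many vertices.

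After a fixed number of such reductions only $L$ and multiples of $I$ remain, and these give planar graphs with all degrees two or three. All the arithmetic takes place in one fixed number field.
\end{proof}

\begin{prop}\label{everything}
If $q^2-5q+5\neq0$, then $\cW=\cA$.
\end{prop}

\begin{proof}
The invertible elements of $\cA$, taken up to scalars, form a two-dimensional algebraic torus. Among the closures in this torus of groups generated by finitely many elements of $\cW$, choose one of largest dimension, and let $\Gamma$ be its identity component. Including $2I$ among the generators shows that every representative of a point of $\Gamma$ lies in $\cW$. By maximality, every invertible element of $\cW$ has a positive power in $\Gamma$. If $\Gamma$ has dimension two, then $\cW=\cA$, so we need to exclude the smaller dimensions.

Suppose that $\Gamma$ is trivial. Then $L$ has finite order up to scalars, so $|q-2|=|q-3|=1$. Thus $\zeta=q-2$ satisfies $\zeta^2-\zeta+1=0$, and
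\[
L^3=(-1,1,-1)=2\zeta^{-1}X-2\zeta^{-1}U-I.
\]
By \eqref{rot} its rotation is $(1-\zeta,\ 2\zeta,\ -2\zeta^{-1})$. These coordinates have moduli $1$, $2$ and $2$, so no positive power of this element is a scalar, a contradiction.

Suppose next that $\Gamma=\{(s^k,s^l,1):s\neq0\}$, where $k$ and $l$ are coprime integers. The character
\[
\chi=\lambda_0^{\,l}\,\lambda_1^{-k}\,\lambda_2^{\,k-l}
\]
is trivial on $\Gamma$, so its value at any invertible element of $\cW$ is a root of unity. A nonconstant rational function takes all but finitely many algebraic values. Hence $\chi$ is constant along every rationally parametrised curve in $\cW$ whose general point is invertible.

If $l=0$, then $\chi=(\lambda_2/\lambda_1)^{\pm1}$. The product of $L$ and $(s,1,1)$ is $X+yU-I$, where $y$ is a nonconstant linear function of $s$. Its rotation is $(y,\ q-2+y,\ y)$, along which $\chi$ is not constant. Therefore $l\neq0$.

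Let $(\mu_0,\mu_1,\mu_2)$ be the rotation of $(s^k,s^l,1)$. Then $\mu_0(1)=q-1\neq0$, and
\[
\mu_1=\frac{s^k-1}{q-1}+\frac{(q-3)(s^l-1)}{q-2},\qquad
\mu_2=\frac{s^k-1}{q-1}-\frac{s^l-1}{q-2}.
\]
The function $\mu_2$ is not identically zero, and $\mu_1$ is identically zero only if $k=l$ and $q^2-3q+1=0$. In that case $\chi(L)=((q-2)/(q-3))^{\pm1}$ is a real number other than $\pm1$, which is impossible. So $\chi$ is constant along this curve too.

Let $o_1$ and $o_2$ be the orders of vanishing of $\mu_1$ and $\mu_2$ at $s=1$. A nonzero combination of at most three powers of $s$ vanishes there to order at most two, and $\mu_1-\mu_2=s^l-1$ has a simple zero. So $(o_1,o_2)$ is $(1,1)$, $(1,2)$ or $(2,1)$. Since $\chi$ is constant,
\[
(k-l)\,o_2=k\,o_1.
\]
In the first case this gives $l=0$. In the second it gives $k=2l$, and then $\mu_2'(1)=0$ gives $q=3$. In the third it gives $k=-l$, and then $\mu_1'(1)=0$ becomes $q-2=(q-1)(q-3)$, which is $q^2-5q+5=0$. All three have been excluded.
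\end{proof}

We now use networks to move off the line $a=0$. Every edge of a network carries a nonzero flow, but a pair of edges can carry a total flow of zero, and we exploit this by doubling the edges of a graph.

\begin{prop}\label{escape}
There is a finite subset of $\cA$ and a nonzero algebraic number $c$, depending only on $q$, with the following property. From any $3$-connected cubic plane graph $G=(V,E)$ one can construct, in polynomial time, a network with labels in that subset and with value
\[
c^{|V|}\,2^{-|E|}\,T_G(2,q+1).
\]
\end{prop}

\begin{proof}
Put a new vertex $t_e$ at the midpoint of each edge $e$, and replace each vertex of $G$ by the gadget in \cref{vertexgadget}. It consists of a hexagon $t_1s_3t_2s_1t_3s_2$ through the three neighbouring midpoints, and a triangle $s_1s_2s_3$.

Label each $s_j$ with $I+\gamma U$, choosing the inputs so that $I$ separates the hexagon from the triangle. Label each $t_e$ with $\theta X+(1-\theta)U$, with its inputs in one gadget and its outputs in the other. The numbers $\gamma$ and $\theta$ will be chosen below.

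\begin{figure}
\begin{center}
\begin{tikzpicture}[vertex/.style={circle,draw=black,fill=black!25,inner sep=0.55mm}]
\node[vertex,label=0:{$t_1$}] (t1) at (90:2.2) {};
\node[vertex,label=120:{$t_2$}] (t2) at (210:2.2) {};
\node[vertex,label=60:{$t_3$}] (t3) at (330:2.2) {};
\node[vertex,label=270:{$s_1$}] (s1) at (270:0.9) {};
\node[vertex,label=30:{$s_2$}] (s2) at (30:0.9) {};
\node[vertex,label=150:{$s_3$}] (s3) at (150:0.9) {};
\draw (t1)--(s3)--(t2)--(s1)--(t3)--(s2)--(t1);
\draw (s1)--(s2)--(s3)--(s1);
\draw (t1)--(83:2.8) (t1)--(97:2.8);
\draw (t2)--(203:2.8) (t2)--(217:2.8);
\draw (t3)--(323:2.8) (t3)--(337:2.8);
\end{tikzpicture}
\end{center}
\caption{The gadget replacing a vertex of $G$}
\label{vertexgadget}
\end{figure}

Write $w=q-1$, and expand the labels at $s_1$, $s_2$ and $s_3$. With no $U$, we get a triangle on $t_1,t_2,t_3$ and a separate cycle, which contributes $w$. With one $U$, we get just the triangle. With two, we get a loop at one $t_j$ and a double edge between the other two. With three, we get a loop at each $t_j$.

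For a positive integer $q$, classify the nowhere-zero $\mathbb{Z}_q$-flows by the total flow passing through each $t_e$. These totals form a flow on $G$, in which zeros are allowed. An edge of $G$ has weight $1$ if its flow is zero, and $\theta$ otherwise.

At a vertex of $G$ the number $d$ of edges with nonzero flow is $0$, $2$ or $3$. The triangle can then be completed in $w$, $w-1$ or $w-2$ ways respectively. A loop requires the corresponding total to be zero, and contributes $w$. A double edge contributes $w$ if its total is zero, and $w-1$ otherwise. The vertex therefore has weight $W_d$, where
\begin{align*}
W_0&=w\,(w+3\gamma+3w\gamma^2+w^2\gamma^3),\\
W_2&=(w-1)(w+3\gamma+w\gamma^2),\\
W_3&=(w-2)(w+3\gamma).
\end{align*}
So the value of the network is
\begin{equation}\label{value}
\sum_{S\subseteq E}F_{(V,S)}(q)\,\theta^{|S|}\prod_{v\in V}W_{\deg_S(v)},
\end{equation}
where sets $S$ with a vertex of degree one are omitted, as their flow polynomials vanish. Both sides are polynomials in $q$, so the formula holds for all $q$.

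We claim that $\gamma$ can be chosen with $W_2^3=W_0W_3^2\neq0$. Since $w\notin\{0,1,2\}$, the polynomial $W_2^3-W_0W_3^2$ has degree exactly six in $\gamma$, and $W_2$ and $W_3$ have no common zero. A common zero of $W_2$ and $W_0$ satisfies $\gamma\neq0$ and $2w\gamma^2+w^2\gamma^3=0$, which forces $w^2=2$ and $\gamma=-w$. In that case
\[
W_0=w(\gamma+w)(2\gamma^2+w\gamma+1)
\]
has a simple zero at $-w$, and hence so does the sextic. The sextic therefore always has a root at which $W_2\neq0$, proving the claim.

Put $\sigma=W_3/W_2$, so that $W_d=\sigma^dW_0$ for $d=0,2,3$. Taking $\theta=1/(2\sigma^2)$ and $c=W_0$ turns \eqref{value} into
\[
c^{|V|}\sum_{S\subseteq E}2^{-|S|}F_{(V,S)}(q).
\]
Finally, $F_{(V,S)}(q)=\sum_{A\subseteq S}(-1)^{|S\backslash A|}q^{n(A)}$, and so
\[
\sum_{S\subseteq E}2^{|E|-|S|}F_{(V,S)}(q)=\sum_{A\subseteq E}q^{n(A)}=T_G(2,q+1).\qedhere
\]
\end{proof}

The point $(2,q+1)$ lies on the hyperbola $(x-1)(y-1)=q$ and is not in $\cS$. By \cref{offaxis}, it is hard for $3$-connected cubic planar graphs. Thus \cref{available,everything,escape} prove \cref{flowhard} whenever $q^2-5q+5\neq0$.

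\section{Cubic graphs at the Beraha number $B_{10}$}\label{beraha}

Let $\varphi=(1+\sqrt5)/2$. The roots of $q^2-5q+5$ are $B_{10}=\varphi+2$ and its conjugate. The exclusion of these values from \cref{everything} is necessary. Indeed, the cone $\lambda_0\lambda_1=\lambda_2^2$ then contains $L$ and is closed under products. It is also closed under rotation, because the rotation of $(s,s^{-1},1)$ is
\[
\frac{1}{(q-1)s}\bigl((s+q-2)^2,\ (s-1)^2,\ (s-1)(s+q-2)\bigr).
\]
So $\cW$ is contained in this cone.

We use instead the golden identity of Tutte \cite{T70}. Stated for the dual of a triangulation, it says that every $3$-connected cubic planar graph $G=(V,E)$ satisfies
\begin{equation}\label{golden}
F_G(\varphi+2)=\varphi^{|E|}\,F_G(\varphi+1)^2.
\end{equation}
Since $F_G$ has integer coefficients, its values at $B_{10}$ and at the conjugate determine each other. An oracle at either value therefore gives $F_G(\varphi+1)^2$.

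Now apply \cref{flow} with $q=\varphi+1$, for which \cref{everything} holds, and square every value. Equation \eqref{twocut} and the rules preceding it are multiplicative, so they apply to squares. The same is true of the substitutions in \cref{available}. Each interpolation in that lemma may be applied to the polynomial $f^2$ in place of $f$, at the cost of doubling the degree.

Hence we can compute the square of the value of the network in \cref{escape}, and so obtain $T_G(2,\varphi+2)^2$. The number $T_G(2,\varphi+2)$ is a positive element of $\mathbb{Z}[\varphi]$, so it can be recovered from its square in polynomial time. The point $(2,\varphi+2)$ is hard by \cref{offaxis}, and this finishes the proof of \cref{flowhard}.

\section{Subgraphs of the square lattice}\label{grid}

Only the hardness assertion of \cref{lattice} needs proof. We use the fact that a simple planar graph of maximum degree three can be drawn, in polynomial time, with its vertices at lattice points and its edges as internally disjoint lattice paths of polynomial length (Valiant \cite{Val}).

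If $a=0$, take such a drawing of a $3$-connected cubic planar graph and enlarge it by a factor of two. This gives an induced subgraph of the lattice with the same flow polynomial, so \cref{flowhard} applies.

Suppose then that $a\neq0$. We reduce from connected bipartite planar graphs $G$, using \cref{known}(i). Subdivide each edge twice, and split the vertices of degree greater than three, to obtain a simple planar graph $H$ of maximum degree three. Give the middle edge of each subdivided edge length $\ell(e)=1$, and all other edges length zero, so that $G=H(\ell)$. The bipartition of $G$ gives a map $\kappa\colon V(H)\to\{0,1\}$ with
\[
\ell(uv)\equiv\kappa(u)+\kappa(v)\pmod2
\]
for every edge $uv$.

Draw $H$ in the lattice, with the edge $e$ as a path of length $\alpha_e$. For $k\geqslant2$, enlarge the drawing by a factor of $10k$, and make two kinds of local change.

First, move each vertex with $\kappa=1$ by one step. A vertex of degree one or two simply slides along an incident path. A vertex of degree three may be taken to be at the origin, with paths leaving it to the left, to the right and upwards. Move it to $(1,0)$, and reroute the upward path through $(1,1)$, $(1,2)$ and $(0,2)$. Each move changes the length of every incident path by $\pm1$. So the path for $e$ now has length $10k\alpha_e+\delta_e$, where $|\delta_e|\leqslant2$ and $\delta_e\equiv\ell(e)\pmod2$.

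Second, choose for each $e$ one of the enlarged unit segments of its path. At the middle of this segment, replace two steps by a rectangular detour of width two and height $k+(\ell(e)-\delta_e)/2$. This height lies between $1$ and $k+1$, so the detours are not adjacent to each other, to the other paths, or to the moved vertices.

The resulting graph $H_k$ is an induced subgraph of the lattice with maximum degree at most three. It is a subdivision of $H$ in which $e$ has length
\[
(10\alpha_e+2)k+\ell(e).
\]
For $g\in\cP_1$, let $f(g)$ be the value of $Z$ when each edge $e$ of $H$ is replaced with $g^{10\alpha_e+2}D^{\ell(e)}$. The degree of $f$ is polynomial in the size of $G$, and
\[
f(D^k)=T_{H_k}(a,b),\qquad f(I)=T_G(a,b).
\]
As $D$ is invertible, \cref{interp} gives the required reduction, which proves \cref{lattice}.

\end{document}
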